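\documentclass[draftcls,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bH}{\boldsymbol{H}}

\begin{document}
\title{Distributed MIMO receiver - The capacity with many agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multi-antenna transmitter that is received over Rayleigh fading by $r$ separate agents, which are connected to a destination by links of limited capacity. Compression as in the CEO problem is known to be optimal if the codebook is Gaussian and hidden from the agents. We remove both assumptions. The codebook is arbitrary, and each agent knows it, knows its own channel, and may use any mapping. We prove that the capacity exceeds the Gaussian CEO rate by at most $O(r^{5/6}\log r)$ at any fixed power, for every number of antennas, all link capacities and every coherence time. The same holds for the outage capacity of a channel that stays constant. Previous approximations had a gap linear in $r$. As a result, the capacity per agent of the large symmetric system is found explicitly, and the known gap of one bit per agent to the cut-set bound is shown to be sharp. We also determine the capacity region of the fast fading uplink with separate users, up to a sublinear loss in the sum of the rates. The converse shows that, after a little side information is revealed, each agent can be replaced by a Gaussian test channel.
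\end{abstract}

\section{Introduction}
This paper is concerned with the capacity of the distributed MIMO receiver of Sanderovich, Shamai and Steinberg \cite{SSS}. A transmitter with $t$ antennas reaches a destination only through $r$ agents. Each agent observes one output of a Rayleigh fading channel and has a lossless link of limited capacity to the destination. With $t$ separate users in place of the transmitter, this is the uplink of a cloud radio access network. The standard scheme uses a Gaussian codebook, and the agents quantize and bin as in the CEO problem. We ask whether any other scheme does better.

Apart from the cut-set bound, the upper bounds of \cite{SSS} rest on two assumptions: the transmitter is nomadic, so that the agents do not know the codebook, and the signalling is Gaussian. Under these assumptions, Aguerri, Zaidi, Caire and Shamai \cite{AZCS} proved that the CEO scheme with time sharing is optimal. In small systems both assumptions cost rate. Binary signalling can outperform Gaussian signalling \cite{SSSK}, and informed agents can gain by decoding messages or their linear combinations \cite{NG}.

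Without the assumptions, only approximations are known. Quantization comes within a gap to the cut-set bound that is linear in the size of the network \cite{ADT,NNC}. For the present network the gap is at most $r$ bits per complex channel use \cite{ZY}, and the refinement in \cite{GHK} is still linear when $r$ and $t$ are proportional. The capacity is then itself linear in $r$, so these results leave the capacity per agent undetermined. The cut-set bound is known to be loose, by at least about $0.01$ bit per node in some Gaussian networks \cite{CO,WO}. Stronger converses exist for one and two relays \cite{WBO,WOPS,GLL}, but in general they do not meet the achievable rates. One particular alternative, compute-and-forward, is known to degenerate when there are many transmitters \cite{SCG}.

We prove a converse for all schemes which meets the Gaussian CEO rate up to $o(r)$ (Proposition \ref{prop:main}). It holds for every coherence time, including a channel that never changes. It yields an explicit capacity per agent (Corollary \ref{corr:limit}), and shows that the gap of $r$ bits to the cut-set bound cannot be reduced (Corollary \ref{corr:bit}). Each agent is assumed to know its own channel coefficients. Agents that also know the coefficients of the others, which \cite{SSS} allows by default, are not covered.

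The proof borrows several ideas. Revealing a random number of extra observations is the pinning method \cite{Mon,RT,EM}. Adding observations one at a time, each being nearly Gaussian given the rest, is used for random linear and generalized linear models in \cite{RP,BKMMZ}, and conditional central limit theorems for this purpose appear in \cite{Reeves}. Fisher information was used for the vector CEO problem in \cite{EU,AZCS}. Rotating two copies goes back to \cite{Carlen,GN}, and the Hermite expansion of a nearly additive score to \cite{Brown}. The main new step is Lemma \ref{lem:gauss}. It gives a conditional Gaussian approximation with an error proportional to the block length, for an arbitrary codebook, even if the channel contains only $t$ random coefficients per agent.

Section \ref{sec:model} defines the model and Section \ref{sec:ceo} recalls the achievable rate. The upper bounds are derived in Section \ref{sec:upper} and evaluated for large systems in Section \ref{sec:limit}, which is followed by a numerical example. Section \ref{sec:users} treats separate users, and Section \ref{sec:concl} concludes. The lemmas are proved in the appendices.

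\section{Setting and Model Definition}\label{sec:model}
Logarithms are natural. Boldface letters denote sequences of length $n$, and $V^r=(V_1,\dots,V_r)$. We write ${}^*$ for the conjugate transpose, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|=(\E|\cdot|^2)^{1/2}$.

A uniform message of rate $R$ is mapped to a codeword $X(1),\dots,X(n)\in\mathbb{C}^t$ with $\sum_k\E|X(k)|^2\le nP$. Agent $i$ receives
\begin{equation}
Y_i(k)=H_i(k)X(k)+N_i(k),\qquad i=1,\dots,r,
\end{equation}
where the noises are independent $\mathcal{CN}(0,1)$. The $r\times t$ matrix $H(k)$, with rows $H_i(k)$, has independent $\mathcal{CN}(0,1)$ entries. It stays constant for $T$ channel uses and is then drawn anew. The channel is \emph{ergodic} if $T<\infty$, with fast fading being $T=1$. As in \cite{SSS}, \emph{block fading} means $T=\infty$.

The transmitter does not know $\bH$. Agent $i$ sends an arbitrary function $V_i$ of $(\bY_i,\bH_i)$, with at most $e^{nC_i}$ values. This function may depend on the codebook. The destination decodes from $(V^r,\bH)$.

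For an ergodic channel, the capacity $R^\star$ is the supremum of the rates with vanishing error probability. For block fading, let $P_e(H)$ be the error probability given the channel. The outage capacity $R^\star_\epsilon$, $0<\epsilon<1$, is the supremum of the rates for which some sequence of codes has $\liminf_n\Pr\{P_e(H)\le\eta\}\ge1-\epsilon$ for every $\eta>0$.

The gap per agent in our bounds is
\begin{equation}
\gamma(s)\triangleq s^{-1/6}\left(80(1+P)^{2/3}+\log s\right),\qquad s\ge1 .
\end{equation}

\section{CEO Based Scheme}\label{sec:ceo}
A \emph{schedule} is a finitely valued nonnegative random vector $(\tilde P,q_1,\dots,q_r)$, independent of $H$, with $\E\tilde P\le P$. It describes time sharing of the power and of the quantizers. Let $H_\cS$ consist of the rows in $\cS\subseteq\{1,\dots,r\}$, and define
\begin{equation}\label{eq:ceo}
R_{CEO}\triangleq\sup\ \min_{\cS}\Big\{\sum_{i\notin\cS}(C_i-\E q_i)+\E\log\det\Big(I+\frac{\tilde P}{t}\diag(1-e^{-q_i})_{i\in\cS}H_\cS H_\cS^*\Big)\Big\},
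\end{equation}
where the supremum is over schedules.

\begin{prop}\label{prop:ach}\textit{For an ergodic channel, $R^\star\ge R_{CEO}$. For block fading,
\begin{equation*}
R^\star_\epsilon\ge R_{CEO}-\sqrt{P\,(r\log2+\log(1/\epsilon))}.
\end{equation*}}
\end{prop}
\begin{IEEEproof}
This is essentially known. Take independent Gaussian inputs and the test channels $U_i=Y_i+D_i$, with $D_i\sim\mathcal{CN}(0,1/(e^{q_i}-1))$. The compress-and-forward inner bound (\cite[Sec.~IV]{SSS}, \cite[Theorem~1]{NNC}, \cite[Theorem~2]{AZCS}) states that separate users achieve any rates with
\begin{equation}\label{eq:inner}
\sum_{j\in\cA}R_j<I(X_\cA;U_\cS|X_{\cA^c},H)+\sum_{i\notin\cS}\big[C_i-I(Y_i;U_i|X,H)\big]
\end{equation}
for all nonempty sets $\cA$ of users and all $\cS$. Here all terms are conditioned on the schedule, and $H$ is part of the output of the destination. Applying this to a single user with $t$ antennas, and to blocks of $T$ symbols, gives (\ref{eq:ceo}).

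For block fading, fix a schedule and let $\rho_\cS(H)$ be the expression in braces in (\ref{eq:ceo}), without the expectation over $H$. The random codebook of the transmitter does not depend on $H$, and that of agent $i$ depends only on $H_i$. The ensemble error probability vanishes for each $H$ with $\min_\cS\rho_\cS(H)>R$. By dominated convergence, some deterministic codes have vanishing error on average over this set of channels.

The gradient of $M\mapsto\log\det(I+MM^*)$ has singular values at most one. Hence $\rho_\cS$ is $\sqrt P$-Lipschitz, and Gaussian concentration \cite{BLM} gives $\Pr\{\rho_\cS\le\E\rho_\cS-x\}\le e^{-x^2/P}$. A union bound over $\cS$ completes the proof.
\end{IEEEproof}

\section{Upper Bounds}\label{sec:upper}
The following is our main result.

\begin{prop}\label{prop:main}\textit{For all $t,r,P,C_1,\dots,C_r$ and every finite $T$,
\begin{equation}
R_{CEO}\le R^\star\le R_{CEO}+r\gamma(r).
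\end{equation}
For block fading, $R^\star_\epsilon\le R_{CEO}+r\gamma(r)+\sqrt{rP/(1-\epsilon)}$.}
\end{prop}

We first prove a bound for general Gaussian fading, and then apply it to the ergodic and the block fading channels.

\subsection{Upper Bound for General Gaussian Fading}
In this subsection the variables are real, and one vector stands for a whole codeword. Let $X\in\mathbb{R}^m$ have a finite second moment. Let $G_1,\dots,G_r$ be centered Gaussian $d\times m$ matrices, with arbitrary correlation among the entries of each, such that $\E|G_iX|^2\le dP$. Put $Y_i=G_iX+N_i$, where $N_i\sim\mathcal N(0,I_d)$ and $X,G_1,\dots,G_r,N_1,\dots,N_r$ are independent. Agents whose matrices have the same law form a \emph{class}. Let $K$ be the number of classes.

\begin{prop}\label{prop:comp}\textit{Let each $V_i$ be a finitely valued function of $(G_i,Y_i)$. There exist a random variable $\Omega$, with $(X,\Omega)$ independent of the channels and noises, and symmetric matrices $B_i=B_i(\Omega)$, $0\preceq B_i\prec I$, with the following properties. First,
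\begin{equation}\label{eq:cost}
-\tfrac12\E\log\det(I-B_i)\le I(Y_i;V_i|X,G_i).
\end{equation}
Second, let $W_i=B_i^{1/2}G_iX+\tilde Z_i$, with new independent $\tilde Z_i\sim\mathcal N(0,I_d)$. For every $\cS$ and every function $X'$ of $X$,
\begin{equation}\label{eq:comp}
I(X;V_\cS|G^r,X')\le I(X;W_\cS|G^r,X',\Omega)+\frac{dr}{2}\gamma(r/K).
\end{equation}}
\end{prop}

The right side of (\ref{eq:cost}) is the link rate that agent $i$ spends on describing noise. Thus Gaussian test channels that spend no more on noise are almost as informative as the given agents.

The proof uses auxiliary observations of $X$. Fix the law of a centered Gaussian $d\times m$ matrix $A$ and a number $p$ with $\E|AX|^2\le d(p-2)$. A \emph{fine probe} is a pair $(A,AX+Z')$. A \emph{coarse probe} is a pair $(A,U)$ with
\begin{equation*}
U=AX+Z'+Z,\qquad Z',Z\sim\mathcal N(0,I_d).
\end{equation*}
Each probe has its own $A,Z',Z$, independent of each other, of $X$, and of all variables drawn earlier. For side information $Q$ and a new coarse probe, define
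\begin{equation}\label{eq:def}
\xi=\E[Z|A,U,Q],\qquad J=\E[\xi\xi^T|Q],\qquad D(Q)=h(U|A,Q)+\tfrac12\E\log\det\frac{J}{2\pi e}.
\end{equation}
Here $\xi$ is the score of $U$ and $J$ is its Fisher information matrix. So $D(Q)\ge0$ is the deficit in Stam's inequality, a measure of non-Gaussianity (cf.\ \cite{ELS}).

\begin{lem}\label{lem:gauss}\textit{Let $Q_0$ be any random variable jointly distributed with $X$, and let $Q_\ell$ consist of $Q_0$ and $\ell$ fine probes. If $pL\ge8$, then
\begin{equation}
\frac1L\sum_{\ell=1}^LD(Q_\ell)\le13\,d\,(p^2/L)^{1/3}.
\end{equation}}
\end{lem}
The proof is in Appendix \ref{app:gauss}.

We now construct $\Omega$ and $B_i$. Put $s=r/K$ and
\begin{equation}\label{eq:par}
\delta^2=\tfrac14s^{-1/6},\qquad\sigma^2=1-2\delta^2,\qquad p=(1+P)/\delta^2,\qquad L=\lfloor s^{5/6}\rfloor+1 .
\end{equation}
Then $pL\ge8$. Split the noise into independent standard Gaussian parts, $N_i=\delta(Z_i'+Z_i)+\sigma N_i^\circ$. Set $A_i=G_i/\delta$ and $U_i=A_iX+Z_i'+Z_i$. Then $(A_i,U_i)$ is a coarse probe with the matrix law of the class of $i$, and $Y_i=\delta U_i+\sigma N_i^\circ$. Define
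\begin{equation}
\nu_i=\E[N_i^\circ|A_i,U_i,V_i],\qquad\beta_i(A_i,U_i)=\E[\nu_i\nu_i^T|A_i,U_i].
\end{equation}
The matrix $I-\beta_i$ is the mean conditional covariance of $N_i^\circ$ given $V_i$. Since $V_i$ is finitely valued, $0\preceq\beta_i\prec I$.

Let $\Omega$ consist of $L$ new coarse probes of each class. Let $B_i$ be the average of the function $\beta_i$ over the $L$ probes of the class of $i$. The next lemma, proved in Appendix \ref{app:one}, replaces a single agent.

\begin{lem}\label{lem:one}\textit{Suppose that $Q$ includes $\Omega$ and that $(X,Q)$ is independent of $(G_i,Z_i',Z_i,N_i^\circ,\tilde Z_i)$. Then, with $D$ computed for the class of $i$,
\begin{equation}
I(X;V_i|G_i,Q)-I(X;W_i|G_i,Q)\le D(Q)+d(p^2/L)^{1/3}+3d\delta^2 .
\end{equation}}
\end{lem}

\begin{IEEEproof}[Proof of Proposition \ref{prop:comp}]
The chain $X-(A_i,U_i)-(Y_i,V_i)$ and the maximum entropy bound give
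\begin{equation*}
I(Y_i;V_i|X,G_i)\ge I(N_i^\circ;V_i|A_i,U_i)\ge-\tfrac12\E\log\det(I-\beta_i).
\end{equation*}
Convexity of $-\log\det$ now gives (\ref{eq:cost}).

For (\ref{eq:comp}), number the agents so that $\cS=\{1,\dots,k\}$. Fix $\ell_1,\dots,\ell_K\in\{1,\dots,L\}$, and let $\Pi$ consist of $\ell_c$ new fine probes of class $c$, for each $c$. Define
\begin{equation*}
I_j=I(X;V_1,\dots,V_j,W_{j+1},\dots,W_k\,|\,G^r,X',\Omega,\Pi).
\end{equation*}
The at most $2KL$ probes in $(\Omega,\Pi)$ are independent given $X$, and each has mutual information at most $\frac d2\log p$ with $X$. Therefore
\begin{equation}\label{eq:end1}
I(X;V_\cS|G^r,X')\le I_k+dKL\log p .
\end{equation}
Since $W_\cS$ and $\Pi$ are independent given $(X,G^r,\Omega)$,
\begin{equation}\label{eq:end2}
I_0\le I(X;W_\cS|G^r,X',\Omega).
\end{equation}
By the chain rule, $I_j-I_{j-1}=I(X;V_j|G_j,Q)-I(X;W_j|G_j,Q)$, where
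\begin{equation*}
Q=\big(X',\Omega,\Pi,(G_i)_{i\ne j},V_1,\dots,V_{j-1},W_{j+1},\dots,W_k\big).
\end{equation*}
Lemma \ref{lem:one} applies to this $Q$. If $c$ is the class of $j$, then $Q$ has the form $Q_{\ell_c}$ of Lemma \ref{lem:gauss}, with a $Q_0$ that does not depend on $\ell_c$. Hence the average of $I_j-I_{j-1}$ over $\ell_1,\dots,\ell_K$ is at most $d[14(p^2/L)^{1/3}+3\delta^2]$. Summing over $j$ and using (\ref{eq:end1}) and (\ref{eq:end2}) gives (\ref{eq:comp}) with the error term
\begin{equation*}
dr\big[14(p^2/L)^{1/3}+3\delta^2\big]+dKL\log p .
\end{equation*}
By (\ref{eq:par}), $(p^2/L)^{1/3}\le2.52(1+P)^{2/3}s^{-1/6}$ and $KL\le2rs^{-1/6}$. Also $2\log p\le3(1+P)^{2/3}+\frac13\log s$. So the error is at most $\frac{dr}2\gamma(s)$.
\end{IEEEproof}

\subsection{Upper Bound for Ergodic Channels}
We show that every code satisfies, for every $T\le\infty$,
\begin{equation}\label{eq:mi}
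\tfrac1nI(\bX;V^r|\bH)\le R_{CEO}+r\gamma(r).
\end{equation}
For finite $T$, Fano's inequality then proves Proposition \ref{prop:main}.

The $V_i$ are independent given $(\bX,\bH)$, and the conditional entropy of $V_i$ equals $I(\bY_i;V_i|\bX,\bH_i)$. Hence, as in \cite{SSS},
\begin{equation}\label{eq:cut}
I(\bX;V^r|\bH)\le I(\bX;V_\cS|\bH)+\sum_{i\notin\cS}\big[nC_i-I(\bY_i;V_i|\bX,\bH_i)\big].
\end{equation}
Let $X\in\mathbb R^{2nt}$ be the real form of $\sqrt2\bX$, and let $G_i$ be the real form of the map $\bX\mapsto(H_i(k)X(k))_{k=1}^n$. Apply Proposition \ref{prop:comp} with $d=2n$, $K=1$ and constant $X'$.

Fix $\Omega=\omega$, and let $\Sigma=\E[XX^T|\omega]$. The maximum entropy bound gives
\begin{equation}\label{eq:phi}
I(X;W_\cS|G^r,\Omega=\omega)\le\varphi_\cS(\Sigma,B)\triangleq\tfrac12\E\log\det\Big(I+\Sigma^{1/2}\sum_{i\in\cS}G_i^TB_iG_i\,\Sigma^{1/2}\Big).
\end{equation}
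This function is concave in $\Sigma$ for fixed $B=(B_i)$, and concave in $B$ for fixed $\Sigma$. We reduce it to a single letter by three operations. None of them depends on $\cS$.

\begin{enumerate}
\item Apply an independent uniformly distributed $t\times t$ unitary matrix to the antennas in each coherence interval. This preserves the law of $\bH$, so averaging $\Sigma$ over these rotations does not decrease $\varphi_\cS$. The average corresponds to a circularly symmetric vector with complex covariance $\Sigma_0\otimes I_t/t$, where the $n\times n$ matrix $\Sigma_0$ is block diagonal over the intervals.
\item A unitary matrix acting on the time index within each interval commutes with the channel, which is constant there. Conjugating $\Sigma$ and all the $B_i$ by it preserves $\varphi_\cS$ and $\det(I-B_i)$. So we may take $\Sigma_0=\diag(P_1,\dots,P_n)$, where $\sum_kP_k=\E[|\bX|^2|\omega]$.
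\item Independent uniform phase rotations of the $n$ time slots also commute with the channel, and now leave $\Sigma$ fixed. Average the $B_i$ over them. This does not decrease $\varphi_\cS$ and does not increase $-\log\det(I-B_i)$. The result is the real form of a matrix $\diag(1-e^{-q_{ik}})_{k=1}^n$.
\end{enumerate}
We conclude that $\sum_kq_{ik}\le-\frac12\log\det(I-B_i)$ and
\begin{equation}\label{eq:single}
\varphi_\cS(\Sigma,B)\le\sum_{k=1}^n\E_H\log\det\Big(I+\frac{P_k}t\diag(1-e^{-q_{ik}})_{i\in\cS}H_\cS H_\cS^*\Big).
\end{equation}
Let $\omega$ be random again, and let $k$ be uniform. Then $(P_k,q_{1k},\dots,q_{rk})$ has mean power at most $P$, and by (\ref{eq:cost}), $n\E q_{ik}\le I(\bY_i;V_i|\bX,\bH_i)$. Only finitely many expectations are involved, so by Carath\'eodory's theorem this vector can be replaced by a schedule. Substituting (\ref{eq:comp}), (\ref{eq:phi}) and (\ref{eq:single}) in (\ref{eq:cut}), and minimizing over $\cS$, proves (\ref{eq:mi}).

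\subsection{Upper Bound for Block Fading Channels}
Let $g(H)$ be the value of $\frac1nI(\bX;V^r)$ when the channel is fixed at $H$. Its mean is bounded by (\ref{eq:mi}). Let $g_i$ be the same quantity with $V_i$ removed, so that $g_i$ does not depend on $H_i$. With $\bar\Sigma=\frac1n\sum_k\E[X(k)X(k)^*]$,
\begin{equation*}
0\le g-g_i\le\log(1+H_i\bar\Sigma H_i^*)\le(H_i\bar\Sigma H_i^*)^{1/2}.
\end{equation*}
The Efron--Stein inequality \cite{BLM} gives $\operatorname{Var}g\le\sum_i\E(g-g_i)^2\le rP$.

If $R$ is achievable with outage $\epsilon$, Fano's inequality gives $g(H)\ge(1-\eta)R-o(1)$ with probability at least $1-\epsilon-o(1)$. By Chebyshev's inequality,
\begin{equation*}
(1-\eta)R\le\E g+\sqrt{rP/(1-\epsilon)}+o(1).
\end{equation*}
Letting $n\to\infty$ and then $\eta\to0$ completes the proof of Proposition \ref{prop:main}. \hfill\IEEEQED

\subsection{Discussion}
The bound applies to partial decoding, compute-and-forward, discrete constellations and all their combinations. None of them gains a positive rate per agent over the nomadic Gaussian scheme as $r\to\infty$.

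The proof uses the fact that $H_j$ is independent of the codeword and of the mappings of the other agents. This is why the transmitter must not know the channel, and why each agent may know only its own row. The constants in $\gamma$ are large, and we do not claim that the exponent $5/6$ is optimal. The bound identifies the first order term, and does not improve the numerical bounds for systems of practical size.

\section{The Capacity when $r,t\to\infty$}\label{sec:limit}
Let $C_i=C>0$, $P>0$ and $r/t\to\tau\in(0,\infty)$. Put $F_r(x)=\E\log\det(I+\frac xtHH^*)$. It is known \cite{VS} that $F_r(x)/r\to v(x)$, where, in parametric form,
\begin{equation}\label{eq:v}
x=\frac{u}{(1-u)(1-\tau u)},\qquad v(x)=-\log(1-u)-\frac1\tau\log(1-\tau u)-u,\qquad0\le u<\min\{1,1/\tau\}.
\end{equation}
Differentiation gives $xv'(x)=u$.

\begin{corr}\label{corr:limit}\textit{For any coherence times and any fixed $\epsilon$, both $R^\star/r$ and $R^\star_\epsilon/r$ converge to
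\begin{equation}\label{eq:c}
c(P,C)=\sup_{0<\alpha\le1,\ q\ge0}\min\Big\{C-\alpha q,\ \alpha\,v\Big(\frac P\alpha(1-e^{-q})\Big)\Big\}.
\end{equation}}
\end{corr}
Here $\alpha$ is the fraction of time during which the system is active.

\begin{IEEEproof}
By Propositions \ref{prop:ach} and \ref{prop:main}, it suffices to find the limit of $R_{CEO}/r$. We claim that
\begin{equation}\label{eq:sym}
R_{CEO}=\sup\min\big\{r(C-\E q),\ \E F_r(\tilde P(1-e^{-q}))\big\},
\end{equation}
the supremum being over schedules with a common $q_i=q$.

For the upper bound, keep only the empty and the full set in (\ref{eq:ceo}). The term of the full set is concave and symmetric in the $q_i$, so they may be replaced by their average. For the lower bound, take equal $q_i$. The determinant term is then submodular in $\cS$ and depends only on $|\cS|$. So the expression in (\ref{eq:ceo}) is concave in $|\cS|$, and its minimum is at the empty or the full set.

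The functions $F_r/r$ are increasing and $v$ is continuous, so the convergence is uniform on compact sets. All of them are bounded by $\log(1+x)$. Hence $\sup_x|F_r(x)/r-v(x)|/(1+x)\to0$, and $F_r/r$ may be replaced by $v$ in (\ref{eq:sym}). Appendix \ref{app:onoff} shows that an on-off schedule then suffices, which gives (\ref{eq:c}).
\end{IEEEproof}

By the same concavity in $|\cS|$, the cut-set bound per agent tends to $\min\{C,v(P)\}$. Since $xv'(x)\le1$, the choice $\alpha=1$, $q=\log2$ comes within one bit of it, in agreement with \cite{ZY,GHK}. No scheme can guarantee a smaller gap.

\begin{corr}\label{corr:bit}\textit{If $\tau\le1$, then $\lim_{P\to\infty}\big[v(P)-c(P,v(P))\big]=\log2$.}
\end{corr}
\begin{IEEEproof}
Call the difference $\Delta$, so that $\Delta\le\log2$. Choose $\alpha,q$ that attain (\ref{eq:c}) within $o(1)$. Then $\alpha q\le\log2+o(1)$. Since $v(P/\alpha)\le v(P)+\log(1/\alpha)$ and $v$ is concave with $v(0)=0$,
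\begin{equation*}
v(P)-\Delta-o(1)\le\alpha\,v\big(P(1-e^{-q})/\alpha\big)\le\min\big\{\alpha v(P)+1,\ v(P(1-e^{-q}))\big\}.
\end{equation*}
The first bound forces $\alpha\to1$, so $1-e^{-q}\le\frac12+o(1)$. For $\tau\le1$ we have $xv'(x)\to1$ as $x\to\infty$. The second bound therefore gives $\Delta\ge\log2-o(1)$.
\end{IEEEproof}

\section{Numerical Example}
Take $\tau=1$ and $P=10$ dB. The table compares (\ref{eq:c}) with the cut-set bound, in bits per agent per channel use. In all three cases $\alpha=1$ is optimal, so that $c$ solves $c=v(P(1-e^{c-C}))$, with $c$ and $C$ in nats.
\begin{center}
\begin{tabular}{l|ccc}
Link capacity $C$&2&3&4\\\hline
Cut-set bound&2.00&2.72&2.72\\
Capacity $c(P,C)$&1.53&2.02&2.34
\end{tabular}
\end{center}
The last row was known to be achievable. Corollary \ref{corr:limit} shows that it cannot be exceeded in the limit.

\section{Separate Users with Path Loss}\label{sec:users}
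Now let the $t$ antennas belong to separate users, with independent messages of rates $R_j$ and power constraints $P_j$. The fading is fast, with independent $H_{ij}(k)\sim\mathcal{CN}(0,g_{ij})$. Suppose that the matrix $(g_{ij})$ has $K$ distinct rows, for instance one for each site at which agents are located. In $\gamma$ we take $P=\max_i\sum_jg_{ij}P_j$.

A schedule now has powers $\tilde P_j$ with $\E\tilde P_j\le P_j$, and we require $\E q_i\le C_i$. For a set $\cA$ of users, let $H_{\cS\cA}$ be the corresponding submatrix and define
\begin{equation}\label{eq:f}
f(\cA)=\min_\cS\Big\{\sum_{i\notin\cS}(C_i-\E q_i)+\E\log\det\Big(I+\diag(1-e^{-q_i})_{i\in\cS}H_{\cS\cA}\diag(\tilde P_j)_{j\in\cA}H_{\cS\cA}^*\Big)\Big\}.
\end{equation}
Let $\mathcal R_{CEO}$ be the closure of the set of nonnegative rate vectors which, for some schedule, satisfy $\sum_{j\in\cA}R_j\le f(\cA)$ for all $\cA$. This region is achievable by (\ref{eq:inner}).

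\begin{prop}\label{prop:users}\textit{For every achievable $(R_j)$ there is $(R_j')\in\mathcal R_{CEO}$ with $R_j'\le R_j$ for all $j$ and
\begin{equation}
\sum_{j=1}^t(R_j-R_j')\le r\gamma(r/K).
\end{equation}}
\end{prop}
For bounded $P$, the total loss is $o(r)$ whenever $K=o(r)$.

\begin{IEEEproof}
Fano's inequality gives $n\sum_{j\in\cA}R_j\le I(\bX;V^r|\bH,\bX_{\cA^c})+o(n)$. Inequality (\ref{eq:cut}) remains true when its first two mutual informations are conditioned on $\bX_{\cA^c}$. Apply Proposition \ref{prop:comp} with $X'=\bX_{\cA^c}$. The variables $\Omega$ and $B_i$ do not depend on $\cA$ or $\cS$.

After the known signals are subtracted, (\ref{eq:phi}) holds with $\Sigma$ and $G_i$ restricted to the users in $\cA$. Replace operations 1 and 2 by averaging over an independent phase for each user and time slot. This makes $\Sigma$ diagonal, with the powers $\E[|X_j(k)|^2|\omega]$ for every $\cA$. Operation 3 is unchanged. We obtain a single schedule, with $\E q_i\le C_i$, such that
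\begin{equation}\label{eq:slack}
\sum_{j\in\cA}R_j\le f(\cA)+r\gamma(r/K)+o(1)\qquad\text{for all }\cA .
\end{equation}

The function $f$ is nondecreasing, and $f(\emptyset)=0$. Let $X^\circ$ and $Z$ be standard complex Gaussian vectors, and put $U_i=\sqrt{1-e^{-q_i}}\sum_jH_{ij}\tilde P_j^{1/2}X_j^\circ+Z_i$. The determinant term in (\ref{eq:f}) equals the entropy of $(U_\cS,X^\circ_{\cA^c})$ given $H$ and the schedule, minus $(|\cS|+|\cA^c|)\log\pi e$. It is therefore submodular in the pair $(\cS,\cA^c)$. Minimization over $\cS$ preserves submodularity, so $f$ defines a polymatroid.

By Edmonds' theorem \cite{Edm}, the largest sum of a vector $R'\le R$ in this polymatroid is $\min_\cA[f(\cA)+\sum_{j\notin\cA}R_j]$. By (\ref{eq:slack}), this is at least $\sum_jR_j-r\gamma(r/K)-o(1)$. Take a limit point of these vectors as $n\to\infty$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
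With many agents, each knowing its own channel, nomadic Gaussian signalling with CEO compression achieves the capacity per agent of the distributed MIMO receiver. This holds for all coherence times, and under fast fading also for the capacity region with separate users. The loss relative to the cut-set bound is inherent in the network, and reaches one bit per agent. The true order of the remaining gap, and the case of agents that know the whole channel matrix, remain open.

\appendices
\section{Useful Facts}\label{app:facts}
The \emph{score} of a density is minus the gradient of its logarithm. The Fisher matrix is the second moment matrix of the score.

\emph{Fact 1.} A vector $U$ with second moment matrix $\Sigma$, smooth positive density and finite Fisher matrix $J$ satisfies
\begin{equation*}
-\tfrac12\log\det(J/2\pi e)\le h(U)\le\tfrac12\log\det(2\pi e\Sigma).
\end{equation*}
The left side is Stam's inequality \cite{DCT}, applied to $J^{1/2}U$. By concavity of $\log\det$, both bounds hold for conditional entropies, with $J$ and $\Sigma$ averaged over any part of the conditioning.

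\emph{Fact 2.} If $Z$ is standard Gaussian and independent of $S$, the score of $S+Z$ is $\E[Z|S+Z]$. This follows by differentiating the convolution.

\emph{Fact 3.} The quantities in (\ref{eq:def}) satisfy
\begin{equation*}
J=\E[\xi Z^T|Q]\succ0,\qquad\E\tr J\le d/2,\qquad\E\tr J^{-1}\le dp .
\end{equation*}
The identity holds because $\xi$ is a conditional expectation of $Z$. By symmetry, $\xi$ is also the conditional expectation of $(Z+Z')/2$, which bounds $\E\tr J$. Finally $\E[\xi U^T|Q]=\E[ZU^T|Q]=I$, so taking a Schur complement gives $J\succ0$ and $J^{-1}\preceq\E[UU^T|Q]$.

\emph{Fact 4.} For $M,M'\succ0$ and $\kappa>0$,
\begin{equation*}
\log\det M'-\log\det M\le\kappa\tr M^{-1}+\tr\big[(M+\kappa I)^{-1}(M'-M)\big].
\end{equation*}
To see this, bound $\log\det M'$ by the tangent at $M+\kappa I$, and use $\log\det(I+\kappa M^{-1})\le\kappa\tr M^{-1}$.

\emph{Fact 5.} Let $z_0,z_1$ be independent standard Gaussian vectors, and let $\phi$ be a square integrable vector function. The squared $L^2$ distance from $\phi$ to the affine functions is at most
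\begin{equation*}
\frac1{2-\sqrt2}\,\Big\|\phi\Big(\frac{z_0+z_1}{\sqrt2}\Big)-\frac{\phi(z_0)+\phi(z_1)}{\sqrt2}\Big\|^2 .
\end{equation*}
Indeed, let $\phi_k$ be the Hermite component of degree $k$. The correlation between $\phi((z_0+z_1)/\sqrt2)$ and $\phi(z_0)$ is $\sum_k2^{-k/2}\|\phi_k\|^2$. So the squared norm above equals $(3-2\sqrt2)\|\phi_0\|^2+\sum_{k\ge1}(2-2^{(3-k)/2})\|\phi_k\|^2$.

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}
Let $\xi_\ell$ and $J_\ell$ be given by (\ref{eq:def}) with $Q=Q_\ell$, all for the same new probe. The $\xi_\ell$ form a martingale. By Fact 3, the numbers $\Delta_\ell=\|\xi_{\ell+1}-\xi_\ell\|^2$ satisfy
\begin{equation}\label{eq:tel}
\sum_{\ell=0}^{L-1}\Delta_\ell\le d/2 .
\end{equation}
We will show that, whenever $0<b^2\le1/2$,
\begin{equation}\label{eq:goal}
D(Q_{\ell+1})\le dpb^2+16\sqrt{dp\Delta_\ell}\,/\,b .
\end{equation}
Averaging over $\ell=0,\dots,L-1$ with $b^2=(pL)^{-1/3}$ then proves the lemma, by (\ref{eq:tel}), Jensen's inequality and $1+16/\sqrt2<13$.

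Fix $\ell$, and write $Q=Q_\ell$, $Q'=Q_{\ell+1}$, $J'=J_{\ell+1}$ and $\Delta=\Delta_\ell$. Let $(A_1,A_1X+Z_1')$ be the last fine probe in $Q'$. Adding a new noise $Z_1$ turns it into a coarse probe $O_1=(A_1,U_1)$. Let $O_0=(A_0,U_0)$ be a new coarse probe, with noises $Z_0',Z_0$. For any coarse probe $O$, write $\xi(O)=\E[Z|O,Q]$. This is one fixed function of $(O,Q)$. Put $\xi'=\E[Z_0|O_0,Q']$, so that $\|\xi'-\xi(O_0)\|^2=\Delta$.

\emph{Step 1: The score is nearly additive.} Let $\zeta_j=\E[Z_j|O_0,O_1,Q]$ for $j=0,1$. Since $O_1$ is a noisier version of the last probe in $Q'$, we have $\zeta_0=\E[\xi'|O_0,O_1,Q]$. Hence $\|\zeta_0-\xi(O_0)\|\le\sqrt\Delta$. By symmetry, the same holds with index $1$.

Let $a,b\ge0$ and $a^2+b^2=1$. The triples $(A_j,Z_j',Z_j)$, $j=0,1$, are i.i.d.\ centered Gaussian and independent of $(X,Q)$, so rotating them preserves their joint law. Thus $O_+=aO_1+bO_0$ and $aO_0-bO_1$ are again two coarse probes, and together they determine $(O_0,O_1)$. The noise $Z$ of $O_+$ is $aZ_1+bZ_0$. The bound just proved, applied to the rotated pair, reads $\|a\zeta_1+b\zeta_0-\xi(O_+)\|\le\sqrt\Delta$. Therefore
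\begin{equation}\label{eq:add}
\|\xi(aO_1+bO_0)-a\xi(O_1)-b\xi(O_0)\|\le(1+\sqrt2)\sqrt\Delta .
\end{equation}

\emph{Step 2: The score is nearly linear in the noise.} Given $(X,Q)$, the probe $O_1$ is a linear function of the Gaussian vector $(A_1,Z_1',Z_1)$. Apply Fact 5 conditionally on $(X,Q)$, and use (\ref{eq:add}) with $a=b$. Since $(1+\sqrt2)^2/(2-\sqrt2)<10$, projection on the affine functions gives
\begin{equation}\label{eq:aff}
\xi(O_1)=\lambda+MZ_1+e_1,\qquad\|e_1\|^2\le10\Delta .
\end{equation}
Here $\lambda$ is a function of $(X,Q,A_1,Z_1')$, and $M=\E[\xi(O_1)Z_1^T|X,Q]$.

The left side of (\ref{eq:aff}) is a function of $(Q',Z_1)$, and $Z_1$ is independent of $(\lambda,M,Q')$. Conditioning on $(Q',Z_1)$ and putting $\psi=\E[\lambda|Q']$ gives
\begin{equation*}
\big\|\xi(O_1)-\psi-\E[M|Q']Z_1\big\|\le\sqrt{10\Delta}.
\end{equation*}
The matrix and the noises of $O_0$ are independent of $(X,Q')$, so also $M=\E[\xi(O_0)Z_0^T|X,Q']$. By Fact 3,
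\begin{equation*}
J'-\E[M|Q']=\E[(\xi'-\xi(O_0))Z_0^T|Q'].
\end{equation*}
The coordinates of $Z_0$ are orthonormal given $Q'$, so Bessel's inequality bounds the norm of this matrix by $\sqrt\Delta$. Multiplying it by the independent vector $Z_1$ preserves the norm. Hence
\begin{equation}\label{eq:lin}
\|\xi(O_1)-\psi-J'Z_1\|\le(1+\sqrt{10})\sqrt\Delta .
\end{equation}

\emph{Step 3: The score is nearly linear in the output.} Now let $b^2\le1/2$, and define
\begin{equation*}
\Theta=aZ_1+bU_0 .
\end{equation*}
The output of $O_+$ is $a(A_1X+Z_1')+\Theta$. So $O_+$ is a function of $(Q',A_0,\Theta)$, and so is
\begin{equation*}
\chi=\big(\xi(O_+)-a\psi-J'\Theta\big)/b .
\end{equation*}
Substitute (\ref{eq:lin}) in (\ref{eq:add}), use $aZ_1=\Theta-bU_0$, and replace $\xi(O_0)$ by $\xi'$. Since $(1+\sqrt2)+(1+\sqrt{10})+1<8$, we get
\begin{equation}\label{eq:rep}
J'U_0+\chi=\xi'+e,\qquad\|e\|\le8\sqrt\Delta/b .
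\end{equation}

\emph{Step 4: The entropy.} The variable $\Theta$ is a weak observation of $U_0$:
\begin{equation}\label{eq:weak}
I(U_0;\Theta|A_0,Q')\le\tfrac d2\log(1+pb^2/a^2)\le dpb^2 .
\end{equation}
Let $\Xi=\E[(\xi'+e)(\xi'+e)^T|Q']$. Given $(A_0,Q',\Theta)$, equation (\ref{eq:rep}) expresses $\xi'+e$ as an invertible affine function of $U_0$. By Fact 1,
\begin{equation*}
h(U_0|A_0,Q',\Theta)\le\tfrac12\E\log\det(2\pi e\,\Xi)-\E\log\det J'.
\end{equation*}
Together with (\ref{eq:weak}), this gives
\begin{equation}\label{eq:D}
D(Q')\le dpb^2+\tfrac12\E[\log\det\Xi-\log\det J'].
\end{equation}
Apply Fact 4 with $M=J'$ and $M'=\Xi$, and write $\Gamma=(J'+\kappa I)^{-1}$. We have $\|\Gamma\xi'\|^2=\E\tr(\Gamma J'\Gamma)\le\E\tr J'^{-1}\le dp$. So the expectation in (\ref{eq:D}) is at most
\begin{equation*}
\kappa dp+2\E[\xi'^T\Gamma e]+\E[e^T\Gamma e]\le\kappa dp+2\sqrt{dp}\,\|e\|+\|e\|^2/\kappa .
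\end{equation*}
The infimum over $\kappa$ is $4\sqrt{dp}\,\|e\|$. With (\ref{eq:rep}), this proves (\ref{eq:goal}). \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:one}}\label{app:one}
We drop the index $i$. Let $\xi$ and $J$ refer to the agent's own probe $(A,U)$, and put $\beta_Q=\E[\beta(A,U)|Q]$.

\emph{The agent.} The variable $V$ depends on $(X,Q)$ only through $(A,U)$, so $I(X;V|G,Q)\le I(U;V|A,Q)$. Differentiating the Gaussian density of $Y=\delta U+\sigma N^\circ$ gives
\begin{equation*}
\nabla_u\log\Pr\{V=v|A,U=u\}=(\delta/\sigma)\,\E[N^\circ|A,U=u,V=v].
\end{equation*}
By Bayes' rule, the score of $U$ given $(A,Q,V)$ is $\xi-(\delta/\sigma)\nu$. Since $\E[\nu|A,U,Q]=0$, its second moment matrix given $Q$ is
\begin{equation*}
J+(\delta/\sigma)^2\beta_Q\preceq\sigma^{-2}(J+\delta^2\beta_Q).
\end{equation*}
Use Fact 1 to bound $h(U|A,Q,V)$ from below. Since $\log\sigma^{-2}\le4\delta^2$, we obtain
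\begin{equation}\label{eq:up}
I(X;V|G,Q)\le D(Q)+\tfrac12\E\big[\log\det(J+\delta^2\beta_Q)-\log\det J\big]+2d\delta^2 .
\end{equation}

\emph{The test channel.} Put $F=\delta B^{1/2}$ and $W'=FU+\tilde Z=W+F(Z'+Z)$. Since $W'$ is a noisier version of $W$,
\begin{equation}\label{eq:deg}
I(X;W|G,Q)\ge h(W'|A,Q)-\tfrac12\E\log\det\big(2\pi e(I+2F^2)\big).
\end{equation}
By Fact 2, the score of $W'$ is $w=\E[\tilde Z|W',A,Q]$. Given $Q$, the Gaussian vectors $Z-F\tilde Z$ and $FZ+\tilde Z$ are uncorrelated, so $Z-F\tilde Z$ is independent of $(W',A)$. It follows that
\begin{equation*}
\E[\xi|W',A,Q]=\E[Z|W',A,Q]=Fw .
\end{equation*}
With $\Lambda=I+FJ^{-1}F$, this gives $\Lambda w=\E[\tilde Z+FJ^{-1}\xi\,|\,W',A,Q]$. The vector $\tilde Z+FJ^{-1}\xi$ has second moment matrix $\Lambda$ given $Q$. Hence $\Lambda\E[ww^T|Q]\Lambda\preceq\Lambda$, that is, $\E[ww^T|Q]\preceq\Lambda^{-1}$. Also $\det\Lambda=\det(J+\delta^2B)/\det J$. Fact 1 and (\ref{eq:deg}) now give
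\begin{equation}\label{eq:low}
I(X;W|G,Q)\ge\tfrac12\E\big[\log\det(J+\delta^2B)-\log\det J\big]-d\delta^2 .
\end{equation}

\emph{The difference.} Let $\bar\beta(X)=\E[\beta(A,U)|X]$. Given $X$, the matrix $B$ is an average of $L$ independent matrices with mean $\bar\beta(X)$, each of squared Frobenius norm at most $d$. Since $B$ is a function of $Q$, we have $\beta_Q-B=\E[\bar\beta(X)-B|Q]$. Therefore
\begin{equation*}
\|\beta_Q-B\|^2\le d/L .
\end{equation*}
Apply Fact 4 with $M=J+\delta^2B$ and $M'=J+\delta^2\beta_Q$. By Fact 3, $\E\tr M^{-1}\le dp$, and so $\|(M+\kappa I)^{-1}\|^2\le dp/\kappa$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\E[\log\det M'-\log\det M]\le\kappa dp+\delta^2d\sqrt{p/(\kappa L)} .
\end{equation*}
For $\kappa=(pL)^{-1/3}$, this is at most $2d(p^2/L)^{1/3}$. Subtracting (\ref{eq:low}) from (\ref{eq:up}) proves the lemma. \hfill\IEEEQED

\section{Optimality of On-Off Schedules}\label{app:onoff}
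Let $\Phi(y,z)=v(y(1-e^{-z}))$ for $y,z\ge0$, and let $\hat\Phi$ be its upper concave envelope. It is nondecreasing in $y$ and at most $v(y)$. The limit of (\ref{eq:sym}), divided by $r$, is $\sup_{q\ge0}\min\{C-q,\hat\Phi(P,q)\}$. So it suffices to prove that, for $P,q>0$,
\begin{equation}\label{eq:onoff}
\hat\Phi(P,q)=\max_{0<\alpha\le1}\alpha\,\Phi(P/\alpha,q/\alpha).
\end{equation}

Let $\Psi(y,z)=\theta+\mu y+\lambda z$ be an affine majorant of $\Phi$ that equals $\hat\Phi$ at $(P,q)$. Its coefficients are nonnegative, and $\mu>0$ because $v$ is unbounded.

Suppose that $\lambda=0$. Then $\Psi$ majorizes $v(y)$ and is tangent to it at $P$. Since $v$ is strictly concave, $\theta>0$. Hence $\Psi-\Phi$ is bounded away from zero on the strip $z\le2q$. Every mixture with mean $(P,q)$ has at least half of its mass on this strip, contradicting $\hat\Phi(P,q)=\Psi(P,q)$. So $\lambda>0$.

Thus $\Psi-\Phi$ grows linearly at infinity. Nearly optimal mixtures have $\E[\Psi-\Phi]\to0$, so they are uniformly integrable. A weak limit has mean $(P,q)$ and is supported on the contact set $\{\Psi=\Phi\}$. On the axes $\Phi=0$, so the origin is the only possible contact point there. It remains to show that there is at most one interior contact point.

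Put $b=1-e^{-z}$ and $x=yb$, and let $u$ correspond to $x$ in (\ref{eq:v}). At an interior stationary point of $\Psi-\Phi$, we have $v'(x)b=\mu$ and $v'(x)y(1-b)=\lambda$. Equivalently,
\begin{equation*}
b=\frac u{u+\lambda},\qquad\mu=(1-u)(1-\tau u)\frac u{u+\lambda}.
\end{equation*}
The last expression is strictly log-concave in $u$. So there are at most two stationary points, and they have different values of $x$.

The minimum of $\Psi-\Phi$ for a given $x>0$ is
\begin{equation*}
\theta-v(x)+\min_{0<b<1}\big[\mu x/b-\lambda\log(1-b)\big].
\end{equation*}
The minimizing $b$ is unique, so this function is differentiable, and its critical points give stationary points of $\Psi-\Phi$. Two interior contact points would be two of its zeros. Rolle's theorem would then give a third stationary point between them, which is impossible. This proves (\ref{eq:onoff}). \hfill\IEEEQED

\end{document}
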